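\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\id}{id}

\newtheorem{theoremin}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of weak compactness\\ for the space of Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Wang that time slices of noncollapsed Ricci flows with bounded scalar curvature and bounded energy subconverge to orbifolds. The proof rests on the maximum principle and volume comparison. It uses no entropy, heat kernel bound, pseudolocality theorem or theory of ALE spaces.
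\end{abstract}

\tableofcontents

\section{Introduction}

The Hamilton--Tian conjecture describes the sequential limits of the K\"ahler Ricci flow on a Fano manifold. Chen and Wang \cite{CW} verified it for surfaces by means of a compactness theorem which is purely Riemannian and holds in every dimension. The purpose of this paper is to prove that theorem by elementary means.

Following \cite{CW}, let $\mathscr M(m,c,\sigma,\kappa,E)$ be the collection of families $\{(X^m,g(t)),\ -1\le t\le 1\}$, with $X$ closed and connected, such that at all times
\begin{itemize}
\item $\partial_t g=-Ric+c_0g$ for a constant $c_0\in[0,c]$;
\item $|R|\le\sigma$;
\item $\Vol B(x,r)\ge\kappa r^m$ for all $x\in X$ and $0<r\le1$;
\item the energy $\int_X|Rm|^{m/2}$ is at most $E$.
\end{itemize}

\begin{theoremin}[Chen--Wang]\label{thm:main}
Let $(X_i,g_i(t))\in\mathscr M(m,c,\sigma,\kappa,E)$ and $x_i\in X_i$. Then a subsequence of $(X_i,x_i,g_i(0))$ converges in the Cheeger--Gromov sense to a $C^0$-orbifold $(\hat X,\hat x,\hat g)$. For odd $m$ the limit is a smooth manifold.
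\end{theoremin}

The model for this result is the compactness theory of Einstein metrics \cite{An,BKN,Ti}. As there, one needs $\epsilon$-regularity and an upper bound for volume ratios. Both are harder for a flow, because the Ricci curvature is not bounded. The proof in \cite{CW} obtains them from several nested blowup arguments. These rely on Perelman's pseudolocality theorem and on the structure of Ricci-flat ALE spaces, and their central product is a backward pseudolocality theorem.

Later work gives other routes. Bamler and Zhang \cite{BZ1} proved backward pseudolocality without an energy bound. They use Perelman's entropy, upper and lower heat kernel bounds, and the non-inflating estimate for volumes. He and Yan \cite{HY} recently gave a direct proof based on the pointed Nash entropy and its $\epsilon$-regularity theorem. To reach Theorem~\ref{thm:main} from either result, one must still derive energy concentration and analyze the singular points. Orbifold limits in dimension four are treated in \cite{BZ1,Si}, and a much deeper theory without energy bounds is developed in \cite{Ba}.

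The proof below has three steps.
\begin{itemize}
\item \textit{Persistence of curvature.} Let $u$ solve the heat equation, starting from a distance function. We minimize
\[
|Rm|^{-1/2}+u-6m\sqrt t
\]
over a short time interval. At a negative minimum the curvature is automatically controlled on a backward cylinder. The scalar curvature bound then makes the function strictly decreasing in time at that point. So the minimum lies on the \emph{last} time slice, and there it exhibits a ball with a definite amount of energy.
\item \textit{Volume ratios.} A volume bound at scale $\lambda$, combined with the first step, bounds the Ricci curvature in $L^{m-1}$. The Petersen--Wei comparison theorem returns the same volume bound at scale $2\lambda$.
\item \textit{Singular points.} The resulting almost monotonicity of volume ratios shows that each tangent cone is a single nontrivial quotient of $\R^m$.
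\end{itemize}

Several ideas are borrowed. The Ricci estimate in Lemma~\ref{lem:ricci} is due to Wang \cite{Wa}, and its derivative form is in \cite{BZ1}. Lemma~\ref{lem:heat} is a variant of \cite[Lemma 3.1]{BZ1}. The heat flow of a distance function and inequality \eqref{eq:shrink} appear in \cite[Lemma 4.1]{BZ2}, with a constant depending on the entropy; see also the commutator estimate in \cite[Section 2]{HY}. Testing the slow variation of curvature against a function built from the heat equation is the idea of \cite{BZ1}, which is the closest earlier work. The packing argument in Lemma~\ref{lem:scale} also comes from there. Improving an assumed volume bound is the strategy of \cite{TV,CW}, and integral Ricci bounds were applied to flows in \cite{TZ,HZ}. The cone argument is the exact case of \cite{CC}. The parity argument and the gluing of annuli are classical \cite{An,BKN,Ti,AC}.

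To our knowledge, two points are new. The first is the minimization in Proposition~\ref{prop:min}. It produces concentrated curvature on the final slice directly, so that neither forward nor backward pseudolocality has to be proved first. The second is its combination with volume comparison, which removes entropy and heat kernel estimates from the argument. No result of \cite{CW,BZ1,BZ2,HY} is assumed.

Section 2 fixes notation and states the classical results that we quote. Section 3 proves the uniform estimates, and Section 4 deduces Theorem~\ref{thm:main}. The appendix constructs the orbifold chart.

\section{Preliminaries}

\subsection{Notations and Normalization}

\begin{definition}
A \emph{$C^0$-orbifold} is a complete length space which is a smooth Riemannian manifold outside finitely many singular points. Each singular point has a neighborhood modeled on $B^m/\Gamma$, where $\Gamma\subset SO(m)$ is finite and acts freely on $S^{m-1}$. The chart is a diffeomorphism away from the origin, and the lifted metric extends to a continuous Riemannian metric on $B^m$.

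\emph{Cheeger--Gromov convergence} means pointed Gromov--Hausdorff convergence such that every compact set $K$ of smooth points admits embeddings $\varphi_i:K\to X_i$ with $\varphi_i^*g_i\to\hat g$ in $C^\infty$.
\end{definition}

Given a member of $\mathscr M(m,c,\sigma,\kappa,E)$, put $\Lambda=\max\{2,\sigma\}$ and
\[
\tilde g(s)=\Lambda e^{-c_0t}g(t),\qquad s=\frac\Lambda2\int_0^te^{-c_0\tau}\,d\tau,\qquad -1\le t\le0.
\]
Then $\partial_s\tilde g=-2Ric$ on an interval containing $[-1,0]$, and $\tilde g(0)=\Lambda g(0)$. The scaling factor is at least $\Lambda$, so $|\tilde R|\le1$, and the volume and energy hypotheses are preserved. It therefore suffices to study the following flows.

\begin{definition}
A solution of $\partial_tg=-2Ric$ on $X\times[-1,0]$ is \emph{admissible} if $|R|\le1$ and each time slice satisfies the volume and energy hypotheses with constants $\kappa$ and $E$.
\end{definition}

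For $m\le2$ the full curvature is then bounded, and Theorem~\ref{thm:main} follows from Shi's estimates and smooth compactness, both recalled below. \textbf{We assume $m\ge3$ from now on.}

We write $d_t$ and $B_t$ for distances and balls of $g(t)$, and drop $t$ when the time is fixed. The volume of the Euclidean unit ball is $\omega$, and
\[
\Theta(x,r)=\frac{\Vol B(x,r)}{\omega r^m}.
\]
The letter $C$ denotes constants depending only on $m,\kappa,E$.

\begin{definition}
The \emph{curvature radius} $\rho(x,t)$ is the largest $r\le\sqrt{1+t}$ such that $|Rm|\le r^{-2}$ on $B_t(x,r)\times[t-r^2,t]$.
\end{definition}

For $t>-1$, the function $\rho(\cdot,t)$ is positive and $1$-Lipschitz with respect to $d_t$.

\subsection{Ricci Flow}

We use Shi's local estimates \cite{Sh}. If $|Rm|\le1$ on $B_0(x,1)\times[-1,0]$, then $|\nabla^kRm|\le C(m,k)$ on $B_0(x,\frac12)\times[-\frac12,0]$. Pull the flow back by the exponential map of $g(0)$ at $x$ to a ball of small radius $a=a(m)$. There the metrics $g(t)$, $-\frac12\le t\le0$, are uniformly equivalent to the Euclidean metric, and all their coordinate derivatives are uniformly bounded \cite{Ha}.

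\begin{lemma}[\textbf{Estimates at the Curvature Radius}]\label{lem:ricci}
On an admissible flow,
\[
|\nabla^kRm|\le C(m,k)\rho^{-2-k},\qquad |Ric|\le C(m)\rho^{-1},\qquad \big|\partial_t|Rm|^2\big|\le C(m)\rho^{-5}.
\]
\end{lemma}

\begin{proof}
The first bound is Shi's. For the others, let $\delta=\rho(x,t)\le1$. Rescale and translate time so that $t=0$ and $\rho(x,0)=1$. Now $|R|\le\delta^2$.

Work in the coordinate ball just described, with a fixed spatial cutoff $\phi$ that equals $1$ on the ball of radius $a/2$. Since $\partial_tR=\Delta R+2|Ric|^2$ and $\partial_t\,dv=-R\,dv$,
\[
2\int_{-1/2}^0\!\int\phi|Ric|^2
=\Big[\int\phi R\Big]_{-1/2}^0+\int_{-1/2}^0\!\int(\phi R^2-R\Delta\phi)\le C(m)\delta^2.
\]
The equation $\partial_tRic=\Delta Ric+Rm*Ric$ is a linear parabolic system for $Ric$. Its principal part is scalar, and its coefficients are bounded with all derivatives. Interior estimates therefore give $|Ric|+|\nabla^2Ric|\le C(m)\delta$ at $(x,0)$. The variation formula $\partial_tRm=\nabla^2Ric*g+Rm*Ric$ then gives $\big|\partial_t|Rm|^2\big|\le C(m)\delta$. Scaling back multiplies these bounds for $|Ric|$ and $\partial_t|Rm|^2$ by $\delta^{-2}$ and $\delta^{-6}$ respectively.
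\end{proof}

\subsection{Volume Comparison and Smooth Compactness}

The next statement is the case $p=m-1>m/2$ of the comparison theorem of Petersen and Wei \cite{PW}, in the local form recorded in \cite[Theorem 2.1]{DWZ}.

\begin{theorem}[\textbf{Petersen--Wei}]\label{thm:PW}
Let $q=2m-2$. On a complete Riemannian $m$-manifold, for $0<s\le r$,
\[
\Theta(x,r)^{1/q}\le\Theta(x,s)^{1/q}+C(m)\Big(r^{m-2}\int_{B(x,r)}|Ric|^{m-1}\Big)^{1/q}.
\]
\end{theorem}

We also use the local form of smooth compactness \cite{CGT,Ha}. Let proper length spaces $Z_i$ converge to $Z$ in the pointed Gromov--Hausdorff sense, and let $U\subset Z$ be open. Suppose that for each $z\in U$ there are $r>0$ and $z_i\to z$ such that the balls $B(z_i,r)$ are smooth and Riemannian, with uniform bounds for all $|\nabla^kRm|$ and a uniform positive lower bound for volume ratios. Then $U$ is a smooth Riemannian manifold. Along a subsequence the convergence is smooth on compact subsets of $U$, through embeddings compatible with the Gromov--Hausdorff approximations.

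In our applications $Z\setminus U$ is finite and the volume ratios of small balls are bounded above. Volumes of balls then converge too. Indeed, small neighborhoods of $Z\setminus U$ carry little volume, and distance spheres in $U$ are null sets.

\section{Regularity of Time Slices}

\subsection{Heat Flow of a Distance Function}

\begin{lemma}[\textbf{Heat Flow of a Lipschitz Function}]\label{lem:heat}
Let $g(t)$, $0\le t\le T\le1$, be a Ricci flow on a closed manifold with $|R|\le1$. Let $u$ solve $\partial_tu=\Delta u$ with $1$-Lipschitz initial value. Then for $t>0$,
\begin{equation}\label{eq:heat}
|\nabla u|\le1,\qquad|\partial_tu|\le\frac m{\sqrt t}.
\end{equation}
Moreover, for all points $x,y$,
\begin{equation}\label{eq:shrink}
d_0(x,y)\le d_t(x,y)+4m\sqrt t.
\end{equation}
\end{lemma}

\begin{proof}
By approximation we may take the initial value smooth. With $\Box=\partial_t-\Delta$,
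\[
\Box|\nabla u|^2=-2|\nabla^2u|^2,\qquad\Box\Delta u=2\langle Ric,\nabla^2u\rangle,\qquad\Box R=2|Ric|^2.
\]
The first identity gives $|\nabla u|\le1$. Fix $b\in(0,\sqrt T]$, and on $[0,b^2]$ consider
\[
F=\pm t\Delta u+b|\nabla u|^2-\tfrac12b^3R.
\]
We have
\[
|\Delta u|\le b|\nabla^2u|^2+\frac m{4b},\qquad
2t|Ric||\nabla^2u|\le b|\nabla^2u|^2+b^3|Ric|^2.
\]
Hence $\Box F\le m/(4b)$, and the maximum principle gives $F(\cdot,b^2)\le b+\frac12b^3+\frac m4b$. So at time $b^2$,
\[
b^2|\Delta u|\le b+b^3+\tfrac m4b\le mb.
\]
This proves \eqref{eq:heat}. For the initial value $d_0(x,\cdot)$ it follows that
\[
d_0(x,y)=u(y,0)-u(x,0)\le u(y,t)-u(x,t)+4m\sqrt t\le d_t(x,y)+4m\sqrt t.\qedhere
\]
\end{proof}

\subsection{Persistence of Curvature}

A small curvature radius at time $t_0$ only says that the curvature was large somewhere nearby in the recent past. The next proposition finds large curvature at time $t_0$ itself, at a point where the derivative estimates hold on the matching scale.

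\begin{proposition}[\textbf{Persistence of Curvature}]\label{prop:min}
There is $r_1=r_1(m)\in(0,\frac12]$ with the following property. On an admissible flow, suppose that $\rho(x,t_0)<r\le r_1$ and $t_0-2r^2\ge-1$. Then there are $y\in X$ and $0<\ell<9mr$ such that
\[
|Rm|(y,t_0)=\ell^{-2},\qquad\rho(y,t_0)\ge\frac\ell{20m},\qquad d_{t_0-2r^2}(x,y)<12mr.
\]
\end{proposition}

\begin{proof}
Translate time so that $[t_0-2r^2,t_0]$ becomes $[0,T]$, where $T=2r^2$. Let $u\ge0$ solve the heat equation with initial value $d_0(x,\cdot)$, and put
\[
w=u-6m\sqrt t,\qquad\Phi=|Rm|^{-1/2}+w.
\]
The function $\Phi$ is continuous on $X\times[0,T]$ with values in $(-\infty,\infty]$. It therefore attains its minimum at some point $(y,s)$. By \eqref{eq:heat},
\begin{equation}\label{eq:w}
|\nabla w|\le1,\qquad-\frac{4m}{\sqrt t}\le\partial_tw\le-\frac{2m}{\sqrt t}.
\end{equation}

\medskip\noindent\textit{Step 1. The minimum is negative.}

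Since $\rho(x,T)<r$, there is $(z,\tau)\in B_T(x,r)\times[r^2,T]$ with $|Rm|^{-1/2}(z,\tau)<r$. Apply \eqref{eq:heat} along $(x,0)\to(x,T)\to(z,T)\to(z,\tau)$ to get
\[
u(z,\tau)\le2m\sqrt T+r+2m(\sqrt T-r)\le r+4mr.
\]
Thus $\Phi(z,\tau)<2r+4mr-6mr<0$. Consequently $\ell=|Rm|^{-1/2}(y,s)$ is finite, and
\begin{equation}\label{eq:neg}
\ell+u(y,s)<6m\sqrt s.
\end{equation}

\medskip\noindent\textit{Step 2. $\rho(y,s)\ge\varrho:=\ell/(20m)$.}

By \eqref{eq:neg} we have $\varrho^2<s$. So the cylinder $B_s(y,\varrho)\times[s-\varrho^2,s]$ lies in $X\times(0,T]$. On this cylinder \eqref{eq:w} gives
\[
|w-w(y,s)|\le\varrho+8m\varrho\le\ell/2.
\]
Since $\Phi\ge\Phi(y,s)$, it follows that $|Rm|^{-1/2}\ge\ell/2\ge\varrho$ there.

\medskip\noindent\textit{Step 3. $s=T$.}

By Step 2 and Lemma~\ref{lem:ricci}, at $(y,s)$ we have
\[
\big|\partial_t|Rm|^{-1/2}\big|=\tfrac14\ell^5\,\big|\partial_t|Rm|^2\big|\le C(m).
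\]
Therefore $\partial_t\Phi(y,s)\le C(m)-2m/\sqrt T$, which is negative if $r_1$ is small. This is impossible at a minimum with $0<s<T$.

\medskip
Finally, \eqref{eq:neg} and \eqref{eq:heat} give $\ell<6m\sqrt T<9mr$ and
\[
d_0(x,y)=u(y,0)\le u(y,T)+2m\sqrt T<8m\sqrt T<12mr.\qedhere
\]
\end{proof}

\subsection{Energy Concentration and Volume Ratios}

Proposition~\ref{prop:min} locates $y$ using the earlier metric. To locate it in the current metric we need an upper volume bound. We assume such a bound and then improve it. Say that an admissible flow satisfies $V(\lambda)$ if
\[
\Theta_{g(t)}(x,r)\le2\quad\text{for all } x\in X,\quad 0<r\le\lambda,\quad -1+\lambda^2\le t\le0.
\]
Fix the constant $D=8\omega(20m)^m\kappa^{-1}+20m$.

\begin{lemma}[\textbf{Consequences of a Volume Bound}]\label{lem:scale}
There is $\epsilon=\epsilon(m,\kappa)>0$ with the following property. Suppose that $V(\lambda)$ holds for some $\lambda\le r_1$, and let $-1+4\lambda^2\le t\le0$. Then the following statements hold for $g(t)$.
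\begin{enumerate}
\item[(a)] If $\rho(x)<r\le\lambda/(2D)$, there are $y\in B(x,Dr)$ and $0<\ell\le Dr$ such that $|Rm|(y)=\ell^{-2}$ and $\rho(y)\ge\ell/(20m)$. Moreover,
\[
\int_{B(x,Dr)}|Rm|^{m/2}\ge\epsilon.
\]
\item[(b)] For every $x$ and $0<s\le r\le2\lambda$,
\[
\Theta(x,r)^{1/q}\le\Theta(x,s)^{1/q}+C\sqrt r\,\big(1+\Theta(x,r)\big)^{1/q}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t'=t-2r^2$, so that $t'\ge-1+\lambda^2$. Take $y$ and $\ell$ from Proposition~\ref{prop:min}. The set $B_{t'}(x,12mr)$ is connected and contains $x$ and $y$. Hence it contains points $z_j$ with
\[
d_t(x,z_j)=2jr\quad\text{for all integers }0\le j\le\frac{d_t(x,y)}{2r}.
\]
The balls $B_t(z_j,r)$ are disjoint. By \eqref{eq:shrink} they lie in $B_{t'}(x,20mr)$. Since $|R|\le1$, the volume form changes by at most the factor $e^{2r^2}\le2$ between $t'$ and $t$. So $V(\lambda)$ gives
\[
\frac{d_t(x,y)}{2r}\,\kappa r^m\le4\omega(20mr)^m.
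\]
By the choice of $D$, this implies $d_t(x,y)+\ell<Dr$.

Now work at time $t$. On $B(y,\ell/(40m))$ we have $\rho\ge\ell/(40m)$, and thus $|\nabla Rm|\le C(m)\ell^{-3}$. Hence $|Rm|\ge\frac12\ell^{-2}$ on $B(y,\beta\ell)$ for some $\beta=\beta(m)\in(0,1)$. This ball lies in $B(x,Dr)$ and has energy at least $\epsilon:=2^{-m/2}\kappa\beta^m$.

(b) Let $r'\le\lambda/(2D)$, and choose a maximal $2Dr'$-separated subset of $\{\rho<r'\}$. By (a) it has at most $E/\epsilon$ points. The balls of radius $2Dr'$ around them cover $\{\rho<r'\}$, so $V(\lambda)$ gives
\[
\Vol\{\rho<r'\}\le C(r')^m.
\]
Take $r'=r/(4D)$. Split $B(x,r)$ into the part where $\rho\ge r'$ and the parts where $2^{-j-1}r'\le\rho<2^{-j}r'$. Since $|Ric|\le C\rho^{-1}$,
\[
\int_{B(x,r)}|Ric|^{m-1}\le Cr^{1-m}\Vol B(x,r)+C\sum_{j\ge0}2^{-j}r\le Cr\big(1+\Theta(x,r)\big).
\]
Insert this into Theorem~\ref{thm:PW}, and note that $(m-1)/q=\frac12$.
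\end{proof}

\begin{theorem}[\textbf{Uniform Estimates}]\label{thm:est}
There is $r_0=r_0(m,\kappa,E)>0$ such that the slice $g(0)$ of every admissible flow has the following properties.
\begin{enumerate}
\item[(i)] The conclusions of Lemma~\ref{lem:scale}(a) hold whenever $\rho(x)<r\le r_0$.
\item[(ii)] For every $x$ and $0<s\le r\le r_0$,
\begin{equation}\label{eq:mono}
\frac\kappa\omega\le\Theta(x,r)\le2,\qquad\Theta(x,r)\le\Theta(x,s)+C\sqrt r.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $V(\lambda)$ holds with $\lambda\le r_1$. Let $r\le2\lambda$ and $t\ge-1+4\lambda^2$, and let $s\to0$ in Lemma~\ref{lem:scale}(b). Wherever $\Theta(x,r)\ge1$, we obtain
\[
\big(1-C\sqrt\lambda\big)\,\Theta(x,r)^{1/q}\le1.
\]
Hence there is $\lambda_0=\lambda_0(m,\kappa,E)\le r_1$ such that $V(\lambda)$ implies $V(2\lambda)$ for all $\lambda\le\lambda_0$.

Each individual flow is smooth on the compact set $X\times[-1,0]$, so it satisfies $V(2^{-k}\lambda_0)$ for large $k$. By induction it satisfies $V(\lambda_0)$. Now apply Lemma~\ref{lem:scale} with $\lambda=\lambda_0$ and $t=0$, and put $r_0=\lambda_0/(2D)$. As $\Theta\le2$, raising (b) to the power $q$ gives the last inequality in \eqref{eq:mono}.
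\end{proof}

\begin{remark}
Backward pseudolocality, which we shall not need, follows at once. If $r\le r_0$ and $|Rm|\le r^{-2}$ on $B(x,r)$ at time $0$, then $\rho(x,0)\ge r/(2D)$. Otherwise (i) would give $y\in B(x,r/2)$ with $|Rm|(y)\ge4r^{-2}$.
\end{remark}

\section{Weak Compactness}

Let $(X_i,x_i,g_i)$ be the time $0$ slices of admissible flows, and let $\rho_i$ be their curvature radii. From here on we use only Lemma~\ref{lem:ricci}, Theorem~\ref{thm:est} and the energy bound. We pass to subsequences freely.

\subsection{The Limit Space}

By the two-sided volume bound in \eqref{eq:mono}, Gromov's precompactness theorem applies. So the sequence converges to a proper length space $(\hat X,\hat x)$, and the $\rho_i$ converge to a $1$-Lipschitz function $\hat\rho\ge0$. Put $S=\{\hat\rho=0\}$.

By Theorem~\ref{thm:est}(i), each point of $S$ accounts for energy at least $\epsilon$ in arbitrarily small balls of $X_i$. Hence $S$ has at most $E/\epsilon$ points. By Lemma~\ref{lem:ricci} and smooth compactness, $\hat X\setminus S$ carries a smooth metric $\hat g$, and the convergence is smooth there. The limit satisfies \eqref{eq:mono}, as well as
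\[
|\nabla^kRm|\le C(m,k)\hat\rho^{-2-k},\qquad\int_{\hat X\setminus S}|Rm|^{m/2}\le E.
\]

Fix $p\in S$. We claim that
\begin{equation}\label{eq:rho}
\hat\rho(z)\ge\frac{d(p,z)}{4D}\quad\text{for all $z$ near $p$}.
\end{equation}
Let $\delta=d(p,z)>0$ be so small that $B(p,2\delta)\setminus\{p\}$ misses $S$ and has energy less than $\epsilon$. If \eqref{eq:rho} failed at $z$, Theorem~\ref{thm:est}(i) would put energy at least $\epsilon$ in $B(z_i,\delta/4)$, where $z_i\to z$. These balls converge smoothly to a subset of $B(p,2\delta)\setminus\{p\}$, a contradiction.

\subsection{Tangent Cones}

By \eqref{eq:mono}, the limit $\theta=\lim_{r\to0}\Theta(p,r)$ exists and is positive. By \eqref{eq:rho}, every sequence of blowups of $\hat X$ at $p$ subconverges to a proper length space $(Y,o)$, smoothly away from $o$. The energy of $B(p,\delta)\setminus\{p\}$ tends to zero with $\delta$, so $Y\setminus\{o\}$ is flat. The error term in \eqref{eq:mono} disappears in the blowup, and therefore
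\begin{equation}\label{eq:Y}
\Theta(o,\cdot)\equiv\theta,\qquad\Theta(z,\cdot)\text{ is nonincreasing for every }z\in Y.
\end{equation}

\begin{lemma}[\textbf{Structure of Tangent Cones}]\label{lem:cone}
We have $Y=\R^m/\Gamma$, where $\Gamma\subset O(m)$ acts freely on $S^{m-1}$ and has order $1/\theta>1$.
\end{lemma}

\begin{proof}
\textit{Step 1. $Y$ is a cone.}

Let $r=d(o,\cdot)$ and $f=r^2/2$. A shortest path to $o$ lies in the flat part except for its endpoint. So the usual Laplacian comparison, with barriers based on this path near $o$, shows that $\mu=m-\Delta f$ is a nonnegative measure on $Y\setminus\{o\}$. For $\phi\in C_c^\infty(0,\infty)$, the first part of \eqref{eq:Y} gives
\[
\int\phi(r)\,d\mu=\int_Y\big(m\phi(r)+r\phi'(r)\big)=m\omega\theta\int_0^\infty\big(s^m\phi(s)\big)'\,ds=0.
\]
Thus $\Delta f=m$, and $f$ is smooth away from $o$. Since $|\nabla f|^2=2f$, Bochner's formula gives $|\nabla^2f|^2=m$. Together with $\Delta f=m$, this forces $\nabla^2f=g$. Hence the metric is $dr^2+r^2g_\Sigma$ over the compact manifold $\Sigma=\{r=1\}$. By flatness, $\Sigma$ has constant curvature $1$.

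\medskip\noindent\textit{Step 2. $\Sigma$ is connected.}

Fix $z\in\Sigma$. For $\xi\in\Sigma$ let $\alpha(\xi)=\min\{\pi,d_\Sigma(z,\xi)\}$, so that $\alpha=\pi$ outside the component of $z$. The law of cosines reads $d(z,s\xi)^2=1+s^2-2s\cos\alpha$. For large $L$, the ray through $\xi$ therefore meets $B(z,L)$ in an initial segment of length $L+\cos\alpha+O(L^{-1})$. Integrating over $\Sigma$, we get
\[
\Vol B(z,L)=\Vol B(o,L)+L^{m-1}\int_\Sigma\cos\alpha+O(L^{m-2}).
\]
In particular $\Theta(z,L)\to\theta$ as $L\to\infty$. By \eqref{eq:Y} we then have $\Theta(z,L)\ge\theta$ for all $L$, and so $\int_\Sigma\cos\alpha\ge0$.

The integrand is less than $1$ almost everywhere, and it equals $-1$ outside the component of $z$. This component must therefore have more than half of the volume of $\Sigma$. Since $z$ was arbitrary, there is only one component. Thus $\Sigma=S^{m-1}/\Gamma$ and $|\Gamma|=1/\theta$.

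\medskip\noindent\textit{Step 3. $\theta\ne1$.}

Suppose that $\theta=1$. Take $p_i\to p$. Then $\rho_i(p_i)\to0$, so Theorem~\ref{thm:est}(i) provides $y_i\to p$ and $\ell_i\to0$ with
\[
|Rm|(y_i)=\ell_i^{-2},\qquad\rho_i(y_i)\ge4b\ell_i,\qquad b=\frac1{80m}.
\]
By Lemma~\ref{lem:ricci}, the balls $B(y_i,2b\ell_i)$ with the metrics $\ell_i^{-2}g_i$ subconverge smoothly to a ball $B(y,2b)$ with $|Rm|(y)=1$. The rescaled Ricci curvature is at most $C\ell_i$, so this ball is Ricci-flat. For each fixed $r\le r_0$, \eqref{eq:mono} gives
\[
\Theta(y,b)=\lim_{i\to\infty}\Theta(y_i,b\ell_i)\ge\Theta(p,r)-C\sqrt r.
\]
Letting $r\to0$ yields $\Theta(y,b)\ge1$. By the equality case of Bishop's theorem, $B(y,b)$ is flat. This contradicts $|Rm|(y)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $p\in S$. Lemma~\ref{lem:cone} and Lemma~\ref{lem:chart} below give a chart $\psi$ at $p$, modeled on a ball in $\R^m/\Gamma$, in which the lifted metric is continuous. The group $\Gamma$ is nontrivial and acts freely on $S^{m-1}$.

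If $m$ is even, every orientation-reversing element of $O(m)$ has the eigenvalue $1$. So $\Gamma\subset SO(m)$, and $\hat X$ is a $C^0$-orbifold with singular set $S$. We have already shown that the convergence is smooth on $\hat X\setminus S$.

Now let $m$ be odd, and suppose that there is a point $p\in S$. Fix a small $\delta>0$, let $p_i\to p$, and let $\varphi_i$ be the embeddings given by smooth convergence on $\psi\{\delta/4\le|x|\le2\delta\}$. For large $i$, the image of $\varphi_i$ contains $\{\delta/3\le d(p_i,\cdot)\le3\delta/2\}$, and $d(p_i,\varphi_i\psi(x))/|x|$ is close to $1$. Hence
\[
W=\overline{B(p_i,\delta/2)}\,\cup\,\varphi_i\psi\{\delta/4\le|x|\le\delta\}
\]
is a compact smooth domain in $X_i$ with boundary $S^{m-1}/\Gamma$. The double of $W$ is a closed manifold of odd dimension, so its Euler characteristic vanishes. Therefore
\[
2\chi(W)=\chi(\partial W)=\frac2{|\Gamma|}.
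\]
This is impossible for $|\Gamma|>1$. Thus $S$ is empty and $\hat X$ is a smooth manifold. \qed

\appendix
\section{Gluing Almost Euclidean Annuli}

The following construction is standard; compare \cite{Ti,AC}. We include it to keep the proof self-contained.

\begin{lemma}[\textbf{Orbifold Chart}]\label{lem:chart}
Let $Z$ be a proper length space with a smooth Riemannian metric $g$ of dimension $m\ge3$ on a punctured neighborhood of $p$. Suppose that every sequence of blowups at $p$ subconverges, smoothly away from the vertex, to the quotient of $\R^m$ by a subgroup of $O(m)$ that acts freely on $S^{m-1}$ and has a fixed order $N$.

Then there are such a group $\Gamma$ and a $\Gamma$-invariant map $\psi:B^m(\delta)\to Z$ which induces a homeomorphism from $B^m(\delta)/\Gamma$ onto a neighborhood of $p$. The induced map is a diffeomorphism away from the origin, and
\[
\psi^*g\to g_{\R^m},\qquad\frac{d(p,\psi(x))}{|x|}\to1\qquad\text{as }x\to0.
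\]
\end{lemma}

\begin{proof}
Put $r_k=2^{-k}$. Norms at stage $k$ are taken after rescaling lengths by $r_k^{-1}$, and $o(1)$ refers to $k\to\infty$. By hypothesis, for large $k$ there are groups $\Gamma_k$ of order $N$ and maps
\[
\psi_k:\{r_k/10<|x|<10r_k\}\to Z
\]
which cover their images with deck group $\Gamma_k$. They satisfy $\psi_k^*g=g_{\R^m}+o(1)$ in $C^2$ and $d(p,\psi_k(x))=(1+o(1))|x|$. The image of $\psi_k$ contains $\{r_k/9\le d(p,\cdot)\le9r_k\}$.

The annulus $\{r_k/4<|x|<2r_k\}$ is simply connected, so on it we can write $\psi_k=\psi_{k+1}\circ T_k$. The lift $T_k$ is a local isometry between almost Euclidean metrics, and it almost preserves $|x|$. Hence $T_k=L+o(1)$ in $C^1$ for some $L\in O(m)$ depending on $k$. By uniqueness of lifts, $T_k\gamma=h(\gamma)T_k$ for a homomorphism $h:\Gamma_k\to\Gamma_{k+1}$. The average
\[
M=\frac1N\sum_{\gamma\in\Gamma_k}h(\gamma)^{-1}L\gamma=L+o(1)
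\]
satisfies $M\gamma=h(\gamma)M$. So does its orthogonal part $L_k=M(M^{\mathsf T}M)^{-1/2}=L+o(1)$. As the orders agree, $L_k$ conjugates $\Gamma_k$ onto $\Gamma_{k+1}$.

Replace $\psi_{k+1}$ by $\psi_{k+1}\circ L_k$, successively in $k$. This does not affect the estimates. Now all $\Gamma_k$ equal one group $\Gamma$, each $T_k$ commutes with $\Gamma$, and $T_k=\id+o(1)$ in $C^1$.

Choose a smooth function $\eta:[\frac12,1]\to[0,1]$ equal to $0$ near $\frac12$ and to $1$ near $1$. Define $\psi(0)=p$ and
\[
\psi(x)=\psi_{k+1}\Big(x+\eta\big(|x|/r_k\big)\big(T_k(x)-x\big)\Big)\qquad\text{for }r_{k+1}\le|x|\le r_k.
\]
Near $|x|=r_k$, both adjacent formulas give $\psi_k$. So $\psi$ is $\Gamma$-invariant, smooth away from $0$, and has the two stated limits.

On $\{r_k/2\le|x|\le2r_k\}$ we have $\psi=\psi_k\circ F_k$, where $F_k$ is equivariant and $F_k=\id+o(1)$ in $C^1$. Hence, for large $k$, the map $\psi$ embeds the quotient of this shell, and the image contains $\{0.7r_k\le d(p,\cdot)\le1.5r_k\}$. These sets cover a punctured neighborhood of $p$. Two points with the same image have almost equal norms, so they lie in a common shell and hence in the same $\Gamma$-orbit. The lemma follows.
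\end{proof}

\end{document}
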